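\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\uE}{\underline{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{pf}{\noindent{\it Proof.\:}}{\ {\bf q.e.d.}\par\medskip}

\begin{document}

\title{Infima of the Euler-Helfrich Energy for Surfaces of Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infimum of the Euler-Helfrich energy among embedded surfaces of genus $g$ with $m$ elastic boundary components, and we decide when it is finite. For nonzero spontaneous curvature, Palmer and P\'ampano computed this infimum for annuli. We compute it for every $g$ and every even $m$. For odd $m$ the same formula holds among immersed surfaces but can fail among embedded ones.

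We also disprove the conjecture of these authors that an axially symmetric surface minimizes the energy among discs. For embedded discs it fails whenever the saddle-splay modulus is negative or exceeds an explicit positive bound. For immersed discs it always fails.
\\

\noindent{\sc Key Words.} Helfrich energy, elastic boundary, embedded surfaces, budding.

\noindent{\sc MSC Classification (2020).} 49Q10, 53A10.
\end{abstract}

\maketitle

\section{Introduction}

A lipid bilayer with a free edge stores energy in two ways. The sheet resists bending away from a preferred mean curvature \cite{H}, and the edge resists both bending and lengthening \cite{BMF}. Adding the two contributions gives
\begin{equation}\label{E}
E[\Sigma]:=\int_\Sigma\left(a\left[H+c_o\right]^2+bK\right)d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,,
\end{equation}
which Palmer and P\'ampano \cite{PP1} named the \emph{Euler-Helfrich energy}. Here $H$ and $K$ are the mean and Gaussian curvatures of $\Sigma$, and $\kappa$ is the curvature of its boundary. The constants $a$, $\alpha$, $\beta$ are positive, $b\in{\bf R}$ is the saddle-splay modulus and $c_o\geq0$ is the spontaneous curvature.

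Put $\uE:=2\sqrt{\alpha\beta}-|b|$. When $\uE\geq0$, the Gauss-Bonnet Theorem shows that a surface of genus $g$ with $m$ boundary components has energy at least
\begin{equation}\label{Egm}
E_{g,m}:=2\pi m\,\uE+2\pi b\left(2-2g-m\right).
\end{equation}
The main theorem of \cite{PP1} lists the infima among annuli. For $c_o>0$ it says that the infimum is finite exactly when $\uE\geq0$, and that a piece of a nodoid then has energy $E_{0,2}$. For discs with $c_o>0$, $b\neq0$ and $\uE\geq0$ the infimum was left undetermined, and Conjecture 4.1 of \cite{PP1} asserts that it is attained by an axially symmetric surface whose mean curvature is not constant. In \cite{PP2} the same authors reduced the equation of axially symmetric equilibria to second order and proposed minimizers on numerical evidence. Criteria for instability appear in \cite{PP3}.

In this paper we pass from annuli to arbitrary topology. Let $c_o>0$. For every $(g,m)$, the infimum among embedded surfaces is finite if and only if $\uE\geq0$. In that case \emph{it equals $E_{g,m}$ for every genus and every even $m$} (Theorem \ref{main}). The parity condition cannot be dropped. If $m$ is odd, $\uE>0$ and $c_o\sqrt{\alpha/\beta}$ exceeds a constant depending only on $m$, then the infimum is strictly larger than $E_{g,m}$. The difference is bounded by an explicit quantity independent of the topology, and it is due entirely to embeddedness: among immersed surfaces the infimum is $E_{g,m}$ for all $(g,m)$ (Theorem \ref{immersed}). For $c_o=0$ we decide finiteness for all $(g,m)$, and we extend the values found in \cite{PP1} to two infinite families of topological types.

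The conjecture on discs turns out to be false. Both embedded and immersed surfaces appear in \cite{PP1}, so we treat both classes. Among immersed discs there is no minimizer for any of the parameters in the conjecture (Theorem \ref{discimm}). Among embedded discs, \emph{an axially symmetric minimizer can exist only if}
\begin{equation}\label{window}
0<b<2ac_o^2\,\frac{\alpha}{\beta}
\end{equation}
(Theorem \ref{discemb}). In particular, the conjecture fails for every negative saddle-splay modulus. We do not decide it for embedded discs in the range \eqref{window}. Nor do we find the exact embedded infimum for odd $m$ in general.

Two tools are used throughout. The first is the insertion of a small catenoid between tangent surfaces, a device familiar from \cite{Ka}, \cite{KP} and \cite{W}. The first order change of energy which it produces is the ``neck condition'' of the physics of budding (\cite{F}, \cite{YDT}); Appendix A contains a proof in the form needed here. The second is a lower bound obtained by sliding balls against an embedded surface. It follows the pattern of the Alexandrov-Bakelman-Pucci method and of \cite{MR}.

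\section{A Lower Bound for the Energy}

Let $X:\Sigma\rightarrow{\bf R}^3$ be an immersion, of class $\mathcal{C}^4$ up to the boundary, of a compact, connected, oriented surface. We say that $\Sigma$ has \emph{type} $(g,m)$ if it has genus $g$ and $m\geq1$ boundary components, and that it is \emph{embedded} if $X$ is injective, boundary included. The infima of $E$ among embedded and among immersed surfaces of type $(g,m)$ are denoted by $I_{g,m}$ and $I^{\rm imm}_{g,m}$, respectively.

The principal curvatures $k_1$, $k_2$ are the eigenvalues of $d\nu$, where $\nu$ is the unit normal. We write
$$h:=\frac{k_1+k_2}{2}=-H\,,\qquad \cH[\Sigma]:=\int_\Sigma\left(h-c_o\right)^2d\Sigma\,,\qquad r_o:=\sqrt{\alpha/\beta}\,.$$
Thus, as in \cite{PP1}, a sphere of radius $1/c_o$ with its outward normal has $\cH=0$. Both orientations are admitted, so the assumption $c_o\geq0$ loses nothing. The geodesic and normal curvatures $\kappa_g$, $\kappa_n$ of the boundary carry the signs used in \cite{PP1}, so that $\int_\Sigma K\,d\Sigma=\oint_{\partial\Sigma}\kappa_g\,ds+2\pi\chi(\Sigma)$. If $C_1,\dots,C_m$ are the boundary components, this gives
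\begin{equation}\label{excess}
E[\Sigma]-E_{g,m}=a\cH[\Sigma]+\sum_{i=1}^m\cB[C_i]\,,
\end{equation}
where
$$\cB[C]:=\oint_C\left(\alpha\kappa^2+b\kappa_g+\beta\right)ds-2\pi\uE$$
depends only on a collar of $C$ in $\Sigma$.

Some of our comparison surfaces are only $\mathcal{C}^{1,1}$ along finitely many interior circles. This does not affect any infimum. Mollifying near these circles converges in $\mathcal{C}^1\cap W^{2,2}$, so it preserves embeddedness and changes $E$ by an arbitrarily small amount.

The next lemma is essentially the estimate of \cite{PP1} for discs and annuli, with the remainder kept. For a closed curve $C$ put
$$\cQ[C]:=\frac12\oint_C\left(r_o\kappa^2+\frac1{r_o}\right)ds-2\pi\,.$$

\begin{lemma}\label{lower}
We have $\cQ[C]\geq0$, with equality only for a simply covered circle of radius $r_o$. If $\cQ[C_k]\rightarrow0$, then after translations a subsequence converges in $\mathcal{C}^1$ to such a circle. Every immersed surface of type $(g,m)$ satisfies
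\begin{equation}\label{lb}
E[\Sigma]\geq E_{g,m}+a\cH[\Sigma]+\uE\sum_{i=1}^m\cQ[C_i]\,.
\end{equation}
If $b\neq0$, equality in \eqref{lb} implies $\kappa_n\equiv0$.
\end{lemma}
\begin{pf}
The first claim follows from Fenchel's Theorem, because
$$\cQ[C]=\left(\oint_C\kappa\,ds-2\pi\right)+\frac{r_o}{2}\oint_C\left(\kappa-\frac1{r_o}\right)^2ds\,.$$
If $\cQ[C_k]\rightarrow0$, the lengths and the integrals $\oint\kappa^2ds$ are bounded, and their products are at least $4\pi^2$. After translations, the constant speed parameterizations therefore subconverge to a regular curve, weakly in $W^{2,2}$ and strongly in $\mathcal{C}^1$. The limit has $\cQ=0$ by lower semicontinuity.

Finally, the relations
$$\alpha\kappa^2+\beta=\sqrt{\alpha\beta}\left(r_o\kappa^2+\frac1{r_o}\right),\qquad|\kappa_g|\leq\kappa\leq\frac12\left(r_o\kappa^2+\frac1{r_o}\right)$$
give $\cB[C_i]\geq\uE\,\cQ[C_i]$. For $b\neq0$, equality forces $|\kappa_g|=\kappa$.
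\end{pf}

We will use the following facts. Statement numbers refer to the arXiv versions.
\begin{enumerate}[(A)]
\item (\cite{PP1}, Section 2.) A critical surface of $E$ satisfies
\begin{align}
\Delta H+2\left(H+c_o\right)\left(H\left[H-c_o\right]-K\right)&=0\quad\text{on }\Sigma\,,\label{EL}\\
a\left(H+c_o\right)+b\kappa_n&=0\quad\text{on }\partial\Sigma\,.\label{BC}
\end{align}
\item (\cite{PP1}, Theorem 4.1.) An immersed disc with constant mean curvature and $\kappa_n\equiv0$ is planar.
\item (\cite{PP1}, Proposition 5.1 and its proof.) If $H$ is constant and some boundary component is a circle along which $\nu$ is constant, then the infinitesimal rotation about the axis of this circle is everywhere tangent to the surface.
\item (\cite{PP2}, Theorem 4.1.) If a disc is symmetric about the $z$-axis and satisfies \eqref{EL}, then either $H\equiv-c_o$ or, after a vertical translation, $z\left(H+c_o\right)=-\nu_3$.
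\end{enumerate}

For axially symmetric surfaces we use a generating curve $(r(s),z(s))$, $0\leq s\leq L$, and a continuous angle $\psi$ with
$$r'=\cos\psi\,,\qquad z'=-\sin\psi\,,\qquad\nu=\sin\psi\,e_r+\cos\psi\,e_3\,.$$
Then $k_1=\psi'$ and $k_2=\sin\psi/r$, and parallels have $\kappa_n=-k_2$. A disc is always positioned so that $r(0)=0$ and $\psi(0)=0$, and the point $s=0$ is called its \emph{pole}. Its energy is
\begin{equation}\label{axE}
E[\Sigma]=a\cH[\Sigma]+2\pi b\left(1-\cos\psi(L)\right)+\Lambda(r(L))\,,
\end{equation}
where $\Lambda(r):=2\pi\left(\alpha/r+\beta r\right)$. The function $\Lambda$ is smallest at $r_o$, and $E_{0,1}=2\pi(b-|b|)+\Lambda(r_o)$.

\section{Configurations with Almost Constant Mean Curvature}

In this section $c_o>0$, except that Lemma \ref{neck} and Corollary \ref{glue} also allow $c_o=0$.

For $\lambda>0$ and $\rho>0$, define a generating curve parameterized by $\psi$ through
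$$r=\frac{\sin\psi+S}{2\lambda}\,,\qquad\frac{ds}{d\psi}=\frac rS\,,\qquad S:=\sqrt{\sin^2\psi+4\lambda^2\rho^2}\,.$$
One checks that $dr/ds=\cos\psi$, $h\equiv\lambda$, $0<ds/d\psi\leq1/\lambda$ and
\begin{equation}\label{nod}
r^2-\frac{r\sin\psi}{\lambda}=\rho^2\,.
\end{equation}
This is a nodoid, which we denote by $\cN(\lambda,\rho)$. For $\rho=0$ and $0\leq\psi\leq\pi/2$ the same formulas give a hemisphere. The arc $0\leq\psi\leq\pi$ descends in the region $r\geq\rho$. The arc $\pi\leq\psi\leq2\pi$ ascends in the region $r\leq\rho$, but not as far, since
\begin{equation}\label{period}
z|_{\psi=0}-z|_{\psi=2\pi}=\int_0^{2\pi}\frac{\sin^2\psi}{2\lambda S}\,d\psi>0\,.
\end{equation}
The two arcs generate embedded annuli of total curvature $4\pi$ and $-4\pi$, respectively. In $\cN(c_o,r_o)$, let $\cN$ be the first of these annuli if $b\leq0$ and the second if $b>0$. It is the minimizer found in \cite{PP1}. Its energy is $E_{0,2}=4\pi\uE$, and $\cB=0$ on both of its boundary circles.

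We now build two kinds of discs from nodoids. The first is embedded. For $x>0$ put
\begin{equation}\label{U}
U(x):=2\pi x^4\left(1-\frac{x}{\sqrt{1+x^2}}\right)=\frac{2\pi x^4}{1+x^2+x\sqrt{1+x^2}}<\frac{2\pi x^4}{1+2x^2}<\pi x^2\,.
\end{equation}

\begin{prop}\label{cap}
For every $\rho>0$ there is an embedded axially symmetric disc $\cD_\rho$, whose highest point is its pole, such that $\cH[\cD_\rho]=U(c_o\rho)$ and
$$E[\cD_\rho]=aU(c_o\rho)+2\pi\left(b-|b|\right)+\Lambda(\rho)\,.$$
In particular, $\cB=0$ on the boundary of $\cD_{r_o}$.
\end{prop}
\begin{pf}
Let $x:=c_o\rho$ and define $\psi_*\in(0,\pi/2)$ by $\cot\psi_*=x$. The parallel $\psi=\psi_*$ of $\cN(c_o,\rho)$ has radius $r_*=\sqrt{1+x^2}/c_o$, and the sphere tangent to the nodoid along it has radius $(1+x^2)/c_o$. Take the cap $0\leq\psi\leq\psi_*$ of this sphere. Continue along the nodoid until $\psi=\pi$ if $b\leq0$, and until $\psi=2\pi$ if $b>0$. Only the cap contributes to $\cH$, and it contributes $2\pi x^4(1-\cos\psi_*)=U(x)$. The energy then follows from \eqref{axE}.

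The height decreases strictly until $\psi=\pi$, so it remains to check that the arc $\pi\leq\psi\leq2\pi$ stays below the cap. For $\rho\leq r\leq r_*$, the quotient $\sin\psi/r$ equals $c_o(1-\rho^2/r_*^2)$ on the cap and $c_o(1-\rho^2/r^2)$ on the discarded arc $0\leq\psi\leq\psi_*$ of the nodoid. The cap is therefore the steeper of the two. Hence its part over $r\leq\rho$ lies above the parallel $\psi=0$ of the nodoid, and \eqref{period} completes the proof.
\end{pf}

For $b>0$ the boundary of $\cD_\rho$ lies inside a vesicle, to which it is connected through a neck. If self-intersections are allowed, the change from the sphere to the nodoid can be spread over many periods, and its cost disappears.

\begin{prop}\label{slow}
There are immersed axially symmetric discs with $\cB=0$ on the boundary and with $\cH$ arbitrarily small.
\end{prop}
\begin{pf}
Fix $N\geq1$ and put $\rho_j:=r_o\sqrt{j/N}$. For $j=1,\dots,N$ define $R_j>1/c_o$ and $\lambda_j$ by
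$$R_j^2-\frac{R_j}{c_o}=\rho_j^2\,,\qquad\frac1{\lambda_j}=\frac1{c_o}+\frac{r_o^2}{NR_j}\,,$$
so that $R_j^2-R_j/\lambda_j=\rho_{j-1}^2$. For $j=1,\dots,N$ in turn, follow $\cN(\lambda_j,\rho_{j-1})$ over $0\leq\psi\leq\pi/2$ and then $\cN(c_o,\rho_j)$ over $\pi/2\leq\psi\leq2\pi$. If $b\leq0$, stop the last arc at $\psi=\pi$. By \eqref{nod}, consecutive arcs have the same radius and tangent at their ends, so they fit together after vertical translations. The resulting disc has the same boundary collar as $\cD_{r_o}$.

We have $0<c_o-\lambda_j\leq c_o^3r_o^2/N$. Since $1/\lambda_j\leq R_j\leq R_N$, the piece with mean curvature $\lambda_j$ has area at most $\pi^2R_N^2$. Thus $\cH\leq\pi^2R_N^2c_o^6r_o^4/N$, and $R_N$ does not depend on $N$.
\end{pf}

We next join surfaces to one another. Two sheets \emph{kiss} at a common interior point $p$ if, in suitable coordinates $(y,z)\in{\bf R}^2\times{\bf R}$ centered at $p$, they are the graph $z=u_1(y)$ with upward normal and the graph $z=-u_2(y)$ with downward normal, where
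$$u_i(0)=0\,,\qquad\nabla u_i(0)=0\,,\qquad u_1\leq-u_2\,.$$
Let $h_1$, $h_2$ be the values of $h$ on the two sheets at $p$. The following lemma is proved in Appendix A.

\begin{lemma}\label{neck}
There are numbers $t_\epsilon>0$, tending to zero as $\epsilon\rightarrow0^+$, with the following property. Move the first sheet down and the second sheet up by $t_\epsilon$. Then the two discs over $|y|\leq2\epsilon^{1/3}$ can be replaced by an embedded annulus over the same set, which matches both oriented sheets and shrinks to $p$ as $\epsilon\rightarrow0$. The replacement changes $\cH$ by
$$-2\pi\epsilon\left(h_1+h_2-2c_o\right)+\cO(\epsilon^{4/3})\,.$$
\end{lemma}

\begin{cor}\label{glue}
Let $\Sigma_1,\dots,\Sigma_l$ be surfaces of genus zero, possibly closed. Choose $k$ distinct points at each of which two of them kiss, and assume that the resulting graph with $l$ vertices and $k$ edges is connected. Then there are connected surfaces of genus $k-l+1$, having the boundary collars of the $\Sigma_i$, for which $\cH$ is arbitrarily close to $\sum\cH[\Sigma_i]$. They are embedded if the $\Sigma_i$ are embedded and have no other intersections.
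\end{cor}
\begin{pf}
Near each chosen point replace $u_i$ by $u_i-t_\epsilon\zeta$, where $\zeta\geq0$ is a fixed cutoff function equal to one near the origin. This separates the sheets and changes $\cH$ by $\cO(t_\epsilon)$. Now apply Lemma \ref{neck}.
\end{pf}

For a point $p$ of an embedded surface, let $B_p$ be the closed ball of radius $1/c_o$ centered at $p+\nu(p)/c_o$. An interior point $p$ is \emph{accessible} if $B_p\cap\Sigma=\{p\}$. In that case $\partial B_p$, with its outward normal, kisses $\Sigma$ at $p$.

\begin{prop}\label{bud}
Let $\Sigma$ be embedded with $E[\Sigma]=I_{g,m}$. Then $h\leq c_o$ at every accessible point. In particular, if $p$ is an interior point and $(q-p)\cdot\nu(p)\leq0$ for all $q\in\Sigma$, then $h\leq c_o$ in a neighborhood of $p$.
\end{prop}
\begin{pf}
Let $p$ be accessible. For small $\epsilon$, the translate of $\partial B_p$ by $2t_\epsilon\nu(p)$ is disjoint from $\Sigma$. Lemma \ref{neck} joins the two into an embedded surface with the same type and the same boundary collars as $\Sigma$. By \eqref{excess} its energy is
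$$E[\Sigma]-2\pi a\epsilon\left(h(p)-c_o\right)+\cO(\epsilon^{4/3})\,,$$
so $h(p)\leq c_o$.

Under the second hypothesis, $p$ is accessible and $k_1(p),k_2(p)\geq0$. By Taylor's formula, $p$ has an open neighborhood $V$ in $\Sigma$ such that
$$(q-p')\cdot\nu(p')\leq\frac{c_o}{4}\,|q-p'|^2\qquad\text{for all }p',q\in V\,.$$
On the other hand, the points $q$ of $B_{p'}$ satisfy $(q-p')\cdot\nu(p')\geq c_o|q-p'|^2/2$. Since $\Sigma\setminus V$ has positive distance from $B_p$, every $p'$ close enough to $p$ is accessible.
\end{pf}

Balls touching from the opposite side give a lower bound.

\begin{lemma}\label{abp}
Let $A\subset{\bf R}^2$ be measurable. Suppose that for almost every $y\in A$ there is an interior point $p\in\Sigma$ with $k_1(p),k_2(p)\leq c_o$ such that $p-\nu(p)/c_o$ lies on the vertical line through $y$. Then $\cH[\Sigma]\geq c_o^2\,|A|$.
\end{lemma}
\begin{pf}
On the set $\{k_1,k_2\leq c_o\}$, the Jacobian of the horizontal projection of $X-\nu/c_o$ has absolute value at most
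$$\left(1-\frac{k_1}{c_o}\right)\left(1-\frac{k_2}{c_o}\right)\leq\left(1-\frac{h}{c_o}\right)^2.$$
The image of this set contains almost all of $A$, so the area formula gives the result.
\end{pf}

\section{Global Results for Discs}

We assume $c_o>0$ in this section. For immersed discs, the preceding results already settle the conjecture.

\begin{theorem}\label{discimm}
If $\uE\geq0$, then $I^{\rm imm}_{0,1}=E_{0,1}$. If in addition $b\neq0$, this infimum is not attained.
\end{theorem}
\begin{pf}
The value follows from Lemma \ref{lower}, Proposition \ref{slow} and \eqref{excess}. For $b\neq0$, a minimizer would have $h\equiv c_o$ and $\kappa_n\equiv0$ by Lemma \ref{lower}, contradicting (B).
\end{pf}

The discs of Proposition \ref{slow} intersect themselves many times, and the embedded case needs a different argument. It starts from the following estimate, where $t_+:=\max\{t,0\}$.

\begin{lemma}\label{cyl}
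Let $\Sigma$ be an embedded axially symmetric disc with $r(s)<R:=r(L)$ for all $s<L$. Then $\nu=e_3$ at any interior point of maximal height, and
$$\cH[\Sigma]\geq\pi\left(c_oR-\sin\psi(L)\right)_+^2\,.$$
\end{lemma}
\begin{pf}
The generating curve is a simple arc joining the two sides of the strip $0\leq r\leq R$. Hence $\Sigma$ divides the solid cylinder $Z:=\{r\leq R\}$ into an upper part $Z^+$ and a lower part $Z^-$. The normal points into $Z^+$ at the pole, and therefore at every interior point. This proves the first claim.

Let $|y|<R-\sin\psi(L)/c_o$ and $|y|\neq R-1/c_o$. Take a closed ball of radius $1/c_o$ centered far below $\Sigma$ on the vertical line through $y$, and raise it until it first meets $\Sigma$, at a point $p$. This happens because $|y|<R+1/c_o$. At that moment the part of the open ball inside $Z$ lies in $Z^-$.

Suppose that $p\in\partial\Sigma$. Then $p$ is a point of the boundary circle nearest to the center, so both lie in one closed meridian half-plane. Since this is the first contact, the unit vector from the center to $p$ is $\sin\theta\,e_r+\cos\theta\,e_3$ with $|\theta|\leq\pi/2$. Here
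$$\sin\theta=c_o\left(R-|y|\right)\in\left(\sin\psi(L),1\right).$$
As $\cos\psi(L)\geq0$, it follows that $\sin(\theta-\psi(L))>0$. This number is the derivative at $s=L$ of the distance from the center to the generating curve. So the curve enters the open ball, a contradiction.

Thus $p$ is interior and the ball touches $\Sigma$ from $Z^-$. Its center is $p-\nu(p)/c_o$, and $k_1(p),k_2(p)\leq c_o$. Lemma \ref{abp} now gives the inequality.
\end{pf}

\begin{theorem}\label{discemb}
Let $c_o>0$ and $b\neq0$. Suppose that an axially symmetric embedded disc $\Sigma$ minimizes $E$ among embedded discs. Then
$$0<b<2ac_o^2\,\frac\alpha\beta\,,$$
and $\Sigma$ is a graph over the planar disc spanned by its boundary. In particular, Conjecture 4.1 of \cite{PP1} fails for embedded discs whenever $b<0$ or $b\geq2ac_o^2\alpha/\beta$.
\end{theorem}
\begin{pf}
Embeddedness is an open condition, so $\Sigma$ is critical for $E$. Put $\phi:=h-c_o$. By \eqref{BC} and (B), $\phi$ does not vanish identically. After a vertical translation, (D) and \eqref{BC} give
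\begin{equation}\label{rme}
z\phi=\cos\psi\quad\text{on }[0,L]\,,\qquad a\phi(L)+b\,\frac{\sin\psi(L)}{r(L)}=0\,.
\end{equation}
Let $R:=\max r$, and let $s_1$ be the first parameter at which $r=R$.

\emph{Step 1: $\sin\psi(s_1)>0$.} Compare $\Sigma$ with $\cD_{r(L)}$. Since $b(1-\cos\psi)\geq b-|b|$, formulas \eqref{axE} and \eqref{U} yield
$$\cH[\Sigma]\leq U(c_or(L))<\pi c_o^2R^2\,.$$
The claim follows by applying Lemma \ref{cyl} to the disc $0\leq s\leq s_1$.

\emph{Step 2: $s_1=L$.} Suppose that $s_1<L$. At $s_1$ we then have $\cos\psi=0$, $\sin\psi=1$ and $\psi'=-r''\geq0$. Thus $\nu=e_r$ on this outermost parallel, and Proposition \ref{bud} shows that $\phi\leq0$ near $s_1$. At $s_1$, the first equation in \eqref{rme} and its derivative read
$$z\phi=0\,,\qquad z\phi'=\phi-\psi'\,.$$
If $\phi(s_1)<0$, then $z(s_1)=0$ and so $\phi(s_1)=\psi'(s_1)\geq0$, which is absurd. Hence $\phi(s_1)=0$. This is a local maximum of $\phi$, so $\phi'(s_1)=0$ as well. But \eqref{EL} is a homogeneous linear second order equation for $\phi(s)$, regular on $(0,L]$. Therefore $\phi\equiv0$, a contradiction.

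\emph{Step 3: $b>0$.} Now Lemma \ref{cyl} applies to the whole of $\Sigma$. By Step 1, $z'(L)<0$, so the maximal height is attained at an interior point. There $\nu=e_3$, so $z\phi=1$, while $\phi\leq0$ by Proposition \ref{bud}. It follows that $z<0$ on all of $\Sigma$. Since $\cos\psi(L)\geq0$, equations \eqref{rme} give first $\phi(L)\leq0$ and then $b\geq0$. By assumption $b\neq0$.

\emph{Step 4: the upper bound for $b$.} Put $\sigma:=\sin\psi(L)$ and $\rho:=\min\{R,r_o\}$. By \eqref{axE}, Lemma \ref{cyl} and the inequality $2(1-\cos\psi)\geq\sin^2\psi$,
\begin{align*}
E[\Sigma]&\geq\pi a\left(c_oR-\sigma\right)_+^2+\pi b\sigma^2+\Lambda(R)\\
&\geq\frac{\pi ab}{a+b}\,c_o^2R^2+\Lambda(R)\geq\frac{\pi ab}{a+b}\,c_o^2\rho^2+\Lambda(\rho)\,.
\end{align*}
On the other hand, $E[\Sigma]\leq E[\cD_\rho]=aU(x)+\Lambda(\rho)$ with $x:=c_o\rho$. Using \eqref{U} we obtain
$$\frac{b}{a+b}<\frac{2x^2}{1+2x^2}\,,$$
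that is, $b<2ax^2\leq2ac_o^2r_o^2$.

\emph{Step 5: $\Sigma$ is a graph.} Since $z<0$,
$$\left(r\sin\psi-c_or^2\right)'=2r\phi\cos\psi=\frac{2r\cos^2\psi}{z}\leq0\,,$$
so $k_2\leq c_o$ everywhere. Wherever $\cos\psi=0$ we have $\phi=0$, and hence $\psi'=2c_o-k_2>0$. So $\psi$ can pass the values $\pm\pi/2$ only upwards. Next, every secant starting at the initial point of the generating curve, or ending at its final point, has positive $r$-component. As the curve is simple, Hopf's secant argument for the turning of the tangent gives $|\psi(L)|\leq\pi/2$. Consequently $|\psi|<\pi/2$ on $[0,L)$.
\end{pf}

\begin{remark}
The sphere used in Step 2 is attached near the widest parallel, so the competitor is not axially symmetric. The theorem does not exclude minimizers within the class of axially symmetric embedded discs.
\end{remark}

\section{Global Results for Arbitrary Topology}

We begin with a criterion for the infimum to be $-\infty$. Repeating an annulus of negative energy is an idea of \cite{PP1}, where helicoidal surfaces are used for the purpose. Here the turns are separated in the normal direction, which keeps the surface embedded.

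\begin{lemma}\label{spiral}
If some smooth embedded axially symmetric annulus $\mathcal{A}$ has $E[\mathcal{A}]<0$, then $I_{g,m}=-\infty$ for all $(g,m)$.
\end{lemma}
\begin{pf}
Let $X(s,\vartheta)$, $(s,\vartheta)\in[0,L]\times{\bf R}$, be the universal covering of $\mathcal{A}$. Let $\Omega_N$ be the smooth disc formed by the rectangle $[0,L]\times[-2\pi N,1]$ and two rounded ends of fixed shape, each of width one in $\vartheta$. Choose a smooth function $\zeta$ with $\zeta'>0$ on $(-\infty,0)$ and $\zeta=0$ on $[0,\infty)$. On $\Omega_N$ consider
$$X_\tau:=X+\tau\zeta(\vartheta)\,\nu\,.$$
Distinct points of $\Omega_N$ with the same image under $X$ have distinct values of $\zeta$. Hence $X_\tau$ is an embedding for small $\tau>0$. As $\tau\rightarrow0$ its energy tends to $NE[\mathcal{A}]+P$, with $P$ independent of $N$.

To change the type, replace a small disc in the part $0<\vartheta<1$ by a fixed embedded piece with $g$ handles and $m-1$ holes. Choose this piece inside a small ball, on the closed side of $\mathcal{A}$ to which $\nu$ points. In that ball the other turns lie strictly on the opposite side, so the surface stays embedded and only $P$ changes. Now let $N\rightarrow\infty$.
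\end{pf}

The next two lemmas provide the obstruction for an odd number of boundary components.

\begin{lemma}\label{link}
Let $c_o>0$ and let $\Sigma$ be embedded. If a straight line has distance at least $d>1/c_o$ from $\partial\Sigma$ and has nonzero linking number with $\partial\Sigma$, then $\cH[\Sigma]\geq\pi\left(c_od-1\right)^2$.
\end{lemma}
\begin{pf}
Take the line as the $z$-axis and let $Z:=\{r<d\}$. This cylinder is simply connected and misses $\partial\Sigma$. So there is a locally constant integer function $w$ on $Z\setminus\Sigma$ which increases by one when $\Sigma$ is crossed in the direction of $\nu$. Its values at the two ends of $Z$ differ, up to sign, by the linking number. After turning the configuration over if necessary and adding a constant, $w=0$ at the lower end and $w\geq1$ at the upper end.

For $|y|<d-1/c_o$, raise a closed ball of radius $1/c_o$ along the vertical line through $y$ until it first meets the closure of $\{w\geq1\}$, at a point $p$. Then $p\in\Sigma$. Because $\Sigma$ is embedded, it divides a small neighborhood of $p$ into exactly two parts. The open ball misses $\{w\geq1\}$, so $w=1$ on the part into which $\nu$ points and $w=0$ on the other. Thus the center of the ball is $p-\nu(p)/c_o$, and $k_1(p),k_2(p)\leq c_o$. Apply Lemma \ref{abp}.
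\end{pf}

\begin{lemma}\label{odd}
For every odd $m$ there is $d_m>0$ with the following property. Given any $m$ unit circles in ${\bf R}^3$, not necessarily disjoint or distinct, some line has distance at least $d_m$ from all of them and has odd total linking number with them. One can take $d_1=1$.
\end{lemma}
\begin{pf}
For $m=1$ use the axis of the circle. In general, suppose that for every $k$ there is a configuration admitting no such line at distance at least $1/k$. Along a subsequence, each distance between two centers either converges or tends to infinity. The circles then fall into clusters, one of which has an odd number of members. After translations and a further subsequence, the circles of this cluster converge, and the others escape to infinity with limiting directions.

Some circle $C$ is the limit of an odd number of circles. Pick a point of $C$ lying on no limit circle different from $C$. A generic line through this point is transverse to the plane of $C$, misses the other limit circles and is parallel to none of the limiting directions. Move this line slightly, parallel to itself, once to the inside and once to the outside of $C$. The total linking numbers of the two new lines with the limit circles, counted with multiplicity, have opposite parities. Take the line for which the number is odd. For large $k$ it is unlinked from the escaping circles, and its distance from all the circles is bounded below. This is a contradiction.
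\end{pf}

We can now state the main result. Recall that $E_{g,m}$ and $U$ are given by \eqref{Egm} and \eqref{U}.

\begin{theorem}\label{main}
Let $g\geq0$ and $m\geq1$. For $c_o>0$, the infimum $I_{g,m}$ among embedded surfaces is finite if and only if $\uE\geq0$. For $c_o=0$, it is finite if and only if $-a-2\sqrt{\alpha\beta}\leq b\leq2\sqrt{\alpha\beta}$. When it is finite, the following holds:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Case & Parameters & Topology & Infimum\\
\hline
(i) & $c_o>0$ & $m$ even & $I_{g,m}=E_{g,m}$\\
(ii) & $0<c_or_o\leq1$, $b=0$ & $m$ odd & $I_{g,m}=E_{g,m}$\\
(iii) & $c_o>0$ & $m$ odd & $0\leq I_{g,m}-E_{g,m}\leq aU(c_or_o)$\\
(iv) & $c_or_o>1/d_m$, $\uE>0$ & $m$ odd & $I_{g,m}>E_{g,m}$\\
(v) & $c_o=0$, $b\geq0$ & $m\geq2$ & $I_{g,m}=E_{g,m}$\\
(vi) & $c_o=0$, $a+b\leq0$ & $g=0$ & $I_{0,m}=4\pi\left(m\sqrt{\alpha\beta}+a+b\right)$\\
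\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{pf}
If $\uE\geq0$, then $I_{g,m}\geq E_{g,m}$ by Lemma \ref{lower}. If $c_o>0$ and $\uE<0$, then $E[\cN]<0$ and Lemma \ref{spiral} applies.

Let $c_o=0$. Since $H^2\geq\max\{K,0\}$, we have $aH^2+bK\geq b'K$ for every $b'\in[b,a+b]$. In the stated range, some such $b'$ satisfies $|b'|\leq2\sqrt{\alpha\beta}$. The proof of Lemma \ref{lower} then gives
\begin{equation}\label{bprime}
E[\Sigma]\geq2\pi m\left(2\sqrt{\alpha\beta}-|b'|\right)+2\pi b'\left(2-2g-m\right).
\end{equation}
Outside that range we use Lemma \ref{spiral} with the annuli considered in \cite{PP1}. Catenoids with shrinking waist between two circles of radius $r_o$ have energy tending to $4\pi(2\sqrt{\alpha\beta}-b)$. Large spheres with two antipodal holes of radius $r_o$ have energy tending to $4\pi(2\sqrt{\alpha\beta}+a+b)$. One of these limits is negative. This settles finiteness.

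For (i)--(iii), take $\lfloor m/2\rfloor$ copies of $\cN$. In case (ii) add a spherical cap with $h=c_o$ and boundary radius $r_o$, and in case (iii) add $\cD_{r_o}$. Together these pieces have $m$ boundary components, all with $\cB=0$. The sum of their energies $\cH$ is zero in cases (i) and (ii), and it is $U(c_or_o)$ in case (iii).

Each piece has an accessible point $p$ such that the piece lies strictly below the top of $B_p$. For the two discs, take the pole. For $\cN$, take $p$ close to the upper boundary circle, along which $\nu=e_3$. The center of $B_p$ then lies in the open meridian half-plane of $p$, and so do the points of $\cN$ nearest to this center. The generating arc is convex and $\nu$ is its outer normal, so $p$ is the only nearest point.

Now measure lengths in units of $1/c_o$ and let $J$ be large. Consider the unit spheres, with outward normals, centered at
$$(2j,0,0)\,,\quad0\leq j\leq J\,,\qquad\text{and}\qquad(2j,0,2)\,,\quad0\leq j\leq g\,.$$
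Their contact graph is connected and has exactly $g$ independent cycles. Translate each piece so that its ball $B_p$ is centered at a point $(2j,0,-2)$, and add the sphere $\partial B_p$ to the collection. Use values of $j$ far apart for different pieces. The pieces then lie in $\{z<-1\}$ and are mutually disjoint, and each is attached to the rest only through its own sphere. No new cycle is created. Corollary \ref{glue} produces embedded surfaces of type $(g,m)$, and \eqref{excess} gives (i)--(iii).

For (iv), suppose that $E[\Sigma_k]\rightarrow E_{g,m}$ for embedded surfaces $\Sigma_k$ of type $(g,m)$. Since $\uE>0$, Lemma \ref{lower} shows that $\cH[\Sigma_k]\rightarrow0$ and that, along a subsequence, each boundary component is uniformly $o(1)$-close to a simply covered circle of radius $r_o$. By Lemma \ref{odd}, some line has distance at least $d_mr_o-o(1)$ from $\partial\Sigma_k$ and odd linking number with it. Lemma \ref{link} gives
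$$\liminf_{k\rightarrow\infty}\cH[\Sigma_k]\geq\pi\left(d_mc_or_o-1\right)^2>0$$
along this subsequence, a contradiction.

For (v), choose disjoint subsets $Q_1,\dots,Q_{m-1}$ of the disc $|y|<r_o$, the first with $g+1$ points and the others with one point each. Put
$$f_1:=0\,,\qquad f_{j+1}(y):=f_j(y)+\prod_{q\in Q_j}|y-q|^2\,.$$
Give the graphs of $\tau f_j$ over $|y|\leq r_o$, $\tau>0$, alternating orientations. They meet only at the $g+m-1$ chosen points. At each of these, two consecutive graphs kiss, possibly after both orientations are reversed; this reversal does not affect the energy when $c_o=0$. Corollary \ref{glue} therefore gives embedded surfaces of type $(g,m)$. As $\tau\rightarrow0$ each graph converges smoothly to the flat disc, for which $\cH=0$ and, since $b\geq0$, also $\cB=0$. So (v) follows from \eqref{excess}.

For (vi), the lower bound is \eqref{bprime} with $b'=a+b$. It is approached by spheres of radius tending to infinity with $m$ disjoint circular holes of radius $r_o$.
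\end{pf}

Since $d_1=1$, cases (ii) and (iv) are complementary when $m=1$ and $b=0$. For $c_o>0$ and any genus, the embedded infimum then equals $4\pi\sqrt{\alpha\beta}$ if and only if $c_o^2\leq\beta/\alpha$.

\begin{remark}
For $m=1$ and $a+b<0$, the value in (vi) is smaller than the value $2\pi(2\sqrt{\alpha\beta}+a+b)$ printed in Theorem 4.3 (i) of \cite{PP1}. Large spheres with one hole show that the latter is not a lower bound.
\end{remark}

Without embeddedness, the parity of $m$ plays no role.

\begin{theorem}\label{immersed}
Let $c_o>0$ and $\uE\geq0$. Then $I^{\rm imm}_{g,m}=E_{g,m}$ for all $(g,m)$. If moreover $b\neq0$ and $\uE>0$, then a surface of type $(g,m)$ with energy $E_{g,m}$ exists if and only if $(g,m)=(0,2)$.
\end{theorem}
\begin{pf}
For even $m$ the value follows from Lemma \ref{lower} and Theorem \ref{main} (i). For odd $m$, repeat the construction of case (iii) with a disc from Proposition \ref{slow} in place of $\cD_{r_o}$. This disc kisses a sphere of radius $1/c_o$ at its pole, and other intersections are now irrelevant.

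Let $b\neq0$ and $\uE>0$. The annulus $\cN$ has energy $E_{0,2}$. Conversely, suppose that $E[\Sigma]=E_{g,m}$. By Lemma \ref{lower}, $h\equiv c_o$ and each boundary component is a circle with $\kappa_n\equiv0$, so $\nu$ is constant along it. By (C), the infinitesimal rotation about the axis of each of these circles is tangent to the whole surface. In particular, a collar of $C_1$ is a piece of a nodoid. An infinitesimal rotation tangent to this collar preserves $K$, and hence the parallels, so all the axes coincide. We obtain a Killing field on $\Sigma$ which is tangent to $\partial\Sigma$ and nonzero there. Its zeros have index one, so $\chi(\Sigma)\geq0$ by the Poincar\'e-Hopf Theorem. Discs are excluded by (B).
\end{pf}

Consequently, for $b\neq0$ and $\uE>0$, the infimum in Theorem \ref{main} (i) is attained only for annuli.

Three questions remain open. The first is whether, for $b\neq0$ and $\uE>0$, the strict inequality in (iv) holds for every $c_o>0$. The second is whether the graphs left by Theorem \ref{discemb} are minimizers in some part of the range \eqref{window}. The third is the value of the infimum for $c_o=0$ in the cases covered neither by the table nor by \cite{PP1}. For one boundary component and positive genus, the results of \cite{Po} for a fixed circle suggest that the minimal Willmore energies of closed surfaces enter the answer.

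\section*{Appendix A. Energy of a Catenoidal Neck}

Here we prove Lemma \ref{neck}. Constants depend only on $c_o$ and on the two sheets. Fix a smooth function $\eta$ with $0\leq\eta\leq1$, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Put
$$\sigma:=\epsilon^{2/3}\,,\qquad\delta:=\epsilon^{1/3}\,,\qquad t_\epsilon:=\epsilon\,{\rm arccosh}(\delta/\epsilon)\,,$$
and for $|y|\geq\epsilon$ define
$$v:=\eta\left(\frac{|y|}{\delta}\right)\left(t_\epsilon-\epsilon\,{\rm arccosh}\frac{|y|}{\epsilon}\right),\qquad\tilde u_i:=\left(1-\eta\left(\frac{|y|}{\sigma}\right)\right)u_i\,.$$
The new surface is the union of the graphs
$$z=\tilde u_1+v-t_\epsilon\,,\qquad z=-\left(\tilde u_2+v-t_\epsilon\right).$$
Over $|y|\geq2\delta$ these are the translated sheets. Over $\epsilon\leq|y|\leq\sigma$ they are the two halves of a catenoid, and their orientations agree across its waist. Since $\tilde u_1+\tilde u_2\leq0$ and $v<t_\epsilon$ for $|y|>\epsilon$, the graphs meet only along the waist. So the annulus is embedded.

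By reflection it suffices to compute the change of $\cH$ on the first sheet. Write $u:=u_1$, $\tilde u:=\tilde u_1$ and
$$W[f]:=\sqrt{1+|\nabla f|^2}\,,\qquad\cM[f]:=-\frac12\nabla\cdot\left(\frac{\nabla f}{W[f]}\right)=-\frac12A^{jk}(\nabla f)f_{jk}\,.$$
Thus $\cM[f]$ is the value of $h$ on the graph of $f$ with upward normal. The coefficients $A^{jk}$ are smooth and even, so for bounded $\xi$, $\xi'$ we have
$$|A(\xi+\xi')-A(\xi)|\leq C\left(|\xi|+|\xi'|\right)|\xi'|\,.$$
On $\sigma\leq|y|\leq2\delta$,
$$|\nabla\tilde u|\leq C|y|\,,\quad|\nabla^2\tilde u|\leq C\,,\quad|\nabla v|\leq\frac{C\epsilon}{|y|}\,,\quad|\nabla^2v|\leq\frac{C\epsilon}{|y|^2}\,.$$
With $\omega:=\epsilon+\epsilon^2/|y|^2$, it follows that on this region
\begin{equation}\label{sum}
\cM[\tilde u+v]=\cM[\tilde u]+\cM[v]+\cO(\omega)\,,\qquad W[\tilde u+v]=W[\tilde u]+\cO(\omega)\,.
\end{equation}
The integral of $\omega$ over the region is $\cO(\epsilon\delta^2+\epsilon^2|\log\epsilon|)=\cO(\epsilon^{5/3})$.

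The function $\cM[v]$ vanishes for $|y|\leq\delta$, where the graph of $v$ is a catenoid. For $\delta\leq|y|\leq2\delta$ it is $\cO(\epsilon/\delta^2)=\cO(\delta)$. On the circle $|y|=\delta$ the radial component of $\nabla v/W[v]$ equals $-\epsilon/\delta$, so the Divergence Theorem gives
\begin{equation}\label{flux}
\int_{\delta\leq|y|\leq2\delta}\cM[v]\,dy=-\pi\epsilon\,.
\end{equation}

Over $|y|\leq2\sigma$, both the old and the new sheet have bounded mean curvature and area $\cO(\sigma^2)$. This region therefore contributes $\cO(\epsilon^{4/3})$ to the change of $\cH$. Over $2\sigma\leq|y|\leq2\delta$ we have $\tilde u=u$, and by \eqref{sum} the integrand of $\cH$ changes by
$$\left(2\left(\cM[u]-c_o\right)\cM[v]+\cM[v]^2\right)W[u]+\cO(\omega)\,.$$
Here $\left(\cM[u]-c_o\right)W[u]=h_1-c_o+\cO(\delta)$. Integrating, and using \eqref{flux} and $\delta^4=\epsilon^{4/3}$, we find that the total change on the first sheet is
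$$-2\pi\epsilon\left(h_1-c_o\right)+\cO(\epsilon^{4/3})\,.$$
Adding the corresponding term for the second sheet proves the lemma.

\end{document}
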